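\documentclass[preprint,12pt,pre]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Entropy of glasses formed by continuous cooling: two-sided bounds without internal equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gibbs entropy of a glass never falls below that of the supercooled liquid in a class of models containing cooperative two-level excitations and the East model. The result holds for any size, barriers and cooling schedule, and internal equilibrium is not assumed. The excess entropy lies between two explicit multiples of the excess enthalpy. For unconstrained Glauber dynamics, an explicit condition on the coupling makes the entropy decrease at every instant. An example shows that the second law alone gives neither conclusion.
\end{abstract}
\maketitle

Gujrati \cite{Gujrati}, commenting on Mauro et al \cite{Mauro}, argues that the entropy of a glass (GL) decreases during relaxation, and so reaches that of the supercooled liquid (SCL) from above. The argument takes the glass to be in internal equilibrium, with an entropy fixed by its energy and volume, and it assumes that the energy falls. Later versions \cite{Gujrati2} admit internal variables, but require each term of the entropy production to be nonnegative, whereas the second law constrains only the sum. The second law itself gives the calorimetric bounds \cite{Bestul,Langer}. These do not decide the issue: after full relaxation, the lower bound lies below $S_{\text{SCL}}$ by the amount of entropy produced. This leaves a question: for which microscopic dynamics is the conclusion true? Here we derive it from the master equation for a large class of many-body models, and we bound $S_{\text{GL}}-S_{\text{SCL}}$ from both sides by the excess enthalpy.

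A common picture of a glass former is a set of localized excitations whose number drops on cooling \cite{Angell}. If they are independent \cite{Brey}, each is described by one probability, and the sign of the excess entropy is easily found. If they interact, or if one can relax only in the presence of another \cite{Palmer,East,Ritort}, the glass develops correlations that lower its entropy, and its distribution is generally unknown. The closest rigorous results concern monotone dynamics. Peres and Winkler \cite{Peres} showed that heat-bath updates preserve an increasing ratio of the distribution to the equilibrium one. Ohga et al \cite{Ohga} used monotonicity to exclude the Mpemba effect in the energy of strong-field ferromagnets. Such arguments order the averages of increasing observables, and the entropy is not such an average. Our new step is a closed differential inequality for the entropies of all subsystems.

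The system has $N$ sites. Site $y$ is either in its ground state, $\eta_y=0$, or in one of $g_y\geq1$ equally likely excited states, $\eta_y=1$. Let $H(\eta)$ be the enthalpy at the fixed pressure of the medium, and let $\eta^{y0}$, $\eta^{y1}$ denote $\eta$ with $\eta_y$ set to $0$ or $1$. Configurations are ordered site by site, and ``increasing'' and ``decreasing'' are meant in the weak sense. We assume that the gaps $\Delta_y(\eta)=H(\eta^{y1})-H(\eta^{y0})$ obey
\begin{equation}
\Delta_y(\eta)\geq0,\qquad \Delta_y(\eta)\ \text{is decreasing in }\eta. \label{Gaps}
\end{equation}
Thus an excitation costs enthalpy, and other excitations can only make it cheaper. Let $\varepsilon_y$ and $\bar\varepsilon_y>0$ be the smallest and largest values of $\Delta_y$, and put $\kappa=\min_y\varepsilon_y/\bar\varepsilon_y$. An example is $H=\sum_yh_y\eta_y-\sum_{x<y}J_{xy}\eta_x\eta_y$ with $J_{xy}\geq0$ and $h_y\geq\sum_xJ_{xy}$. Disorder and many-body terms are allowed. With $k_{\text{B}}=1$, the SCL at inverse temperature $\beta$ is the distribution $\pi_\beta\propto e^{-\beta H}\prod_yg_y^{\eta_y}$.

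At $t=0$ the system is in equilibrium at $T_{\text{i}}=1/\beta_{\text{i}}$. The temperature $T_0(t)=1/\beta(t)>0$ of the medium is then lowered in any way, with jumps and isothermal stages allowed. Site $y$ is excited at the rate $c_yb_y$ and de-excited at the rate $c_yd_y$. With $w_y=g_ye^{-\beta\Delta_y}$, we take either Glauber or Metropolis rates:
\[
(b_y,d_y)=\frac{(w_y,1)}{1+w_y}\qquad\text{or}\qquad(b_y,d_y)=\bigl(\min(1,w_y),\,\min(1,1/w_y)\bigr).
\]
The factors $c_y\geq0$ contain the barriers and the kinetic constraints. We divide the sites into ordered blocks $B_1,\dots,B_m$, such that $H$ is a sum of one term for each block. Then $c_y$ may be any bounded function of time and of the configuration of the blocks preceding that of $y$, piecewise continuous in time. A single block gives an interacting system with arbitrary barriers. Blocks of one site give all oriented facilitated models, for which $\kappa=1$. The East model \cite{East} is the case $c_1=1$, $c_y=\eta_{y-1}$.

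Let $p_t$ solve the master equation, and let $n_y=\langle\eta_y\rangle$. The Gibbs entropy of a set $A$ of sites is
\[
S_A[p]=-\sum_{\eta_A}p(\eta_A)\ln p(\eta_A)+\sum_{y\in A}n_y\ln g_y ,
\]
and $S$ is that of the whole system. We write $H(t)$ for the mean enthalpy, and $\delta X$ for the value of $X$ in the glass minus its value in the SCL at the current $T_0$. We will show that, at all times and for every $A$,
\begin{equation}
\frac{dH}{dt}\leq0,\qquad\delta n_y\geq0,\qquad\delta S_A\geq\frac1{T_{\text{i}}}\sum_{y\in A}\varepsilon_y\,\delta n_y, \label{Local}
\end{equation}
and that
\begin{equation}
0\leq\kappa\,\frac{H_{\text{GL}}-H_{\text{SCL}}}{T_{\text{i}}}\leq S_{\text{GL}}-S_{\text{SCL}}\leq\frac{H_{\text{GL}}-H_{\text{SCL}}}{T_0}. \label{Main}
\end{equation}
The last inequality is the familiar statement that the SCL minimizes the Gibbs free energy. The new content is the lower bound on the entropy.

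We first treat a single block, so that each $c_y$ is a given function of time. Two published results are needed. The first is the FKG inequality \cite{FKG}: if a positive distribution satisfies $\pi(\eta\vee\zeta)\pi(\eta\wedge\zeta)\geq\pi(\eta)\pi(\zeta)$, where $\vee$ and $\wedge$ are the sitewise maximum and minimum, then increasing functions have nonnegative covariance. By (\ref{Gaps}), this applies to $\pi=\pi_\beta$, also after conditioning on the sites of any set $C$. Hence $\pi(\eta_y=1\,|\,\eta_C)$ is increasing in $\eta_C$ for $y\notin C$. Moreover, if $p/\pi$ and $F$ are increasing, then
\begin{equation}
\langle F\,|\,\eta_C\rangle_p\geq\langle F\,|\,\eta_C\rangle_\pi. \label{Dom}
\end{equation}
The second result \cite[Theorem III.2.2]{Liggett} concerns a generator $L$ whose excitation rates are increasing, and whose de-excitation rates are decreasing, in the other sites. It says that $e^{tL}$ maps increasing functions to increasing functions. Both our choices of rates are of this kind.

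It follows, much as in \cite{Peres}, that
\begin{equation}
f_t\equiv p_t/\pi_{\beta(t)}\quad\text{is increasing in }\eta. \label{Ratio}
\end{equation}
Indeed, $f_0=1$. While the temperature and the rates are constant, detailed balance gives $\partial_tf=Lf$, which preserves (\ref{Ratio}). A drop in temperature multiplies $f$ by a constant times $e^{(\beta'-\beta)H}$ with $\beta'>\beta$, a positive increasing function. A general schedule is a limit of piecewise constant ones, and (\ref{Ratio}) survives the limit.

Put $a_y=w_y/(1+w_y)$, the equilibrium probability that $y$ is excited given all other sites. The net current from $\eta^{y1}$ to $\eta^{y0}$ is
\begin{equation}
I_y=c_y(b_y+d_y)\,j_y,\qquad j_y=(1-a_y)\,p(\eta^{y1})-a_y\,p(\eta^{y0})\geq0, \label{Current}
\end{equation}
where the sign follows from (\ref{Ratio}). Therefore $dH/dt=-\sum I_y\Delta_y\leq0$, the sum running over $y$ and the states of the other sites. The functions $\eta_y$, $H-\sum\varepsilon_y\eta_y$ and $\sum\bar\varepsilon_y\eta_y-H$ are increasing, so (\ref{Dom}) with $C$ empty gives $\delta n_y\geq0$ and
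\begin{equation}
0\leq\kappa\,\delta H\leq\sum_y\varepsilon_y\,\delta n_y\leq\delta H. \label{Enthalpy}
\end{equation}
Thus (\ref{Main}) will follow from the entropy inequality in (\ref{Local}).

To prove that inequality, fix $t$ and put $\pi=\pi_{\beta(t)}$. For $0\leq s\leq t$, the ratio $p_s/\pi$ is increasing by (\ref{Ratio}). Define
\[
\Psi_A[p]=S_A[p]-\beta_{\text{i}}\sum_{y\in A}\varepsilon_yn_y,\qquad\Phi_A(s)=\Psi_A[p_s]-\Psi_A[\pi].
\]
We must show that $\Phi_A(t)\geq0$. Let $\ell(u)=\ln[u/(1-u)]$, define $q_y$ by $\ell(q_y)=\ln g_y-\beta_{\text{i}}\varepsilon_y$, and put
\[
\psi_y(u)=-u\ln u-(1-u)\ln(1-u)+u\,\ell(q_y).
\]
This function is concave, with $\psi_y'(u)=\ell(q_y)-\ell(u)$, so it rises up to its maximum at $q_y$. For $y\in A$, the chain rule for entropy reads
\begin{equation}
\Psi_A[p]-\Psi_{A\setminus y}[p]=\langle\psi_y(\rho)\rangle_p,\qquad\rho=p(\eta_y=1\,|\,\eta_{A\setminus y}). \label{Chain}
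\end{equation}

Let $\rho_{\text{eq}}$ be the value of $\rho$ for $\pi$, and let $a=\langle a_y\,|\,\eta_{A\setminus y}\rangle_{p_s}$, with $a_y$ evaluated at time $s$. Since $\beta(s)\geq\beta_{\text{i}}$, we have $a_y\leq q_y$. Also, $a_y$ is increasing in $\eta$ and is at least its value at time $t$. Hence (\ref{Dom}) gives $\rho_{\text{eq}}\leq a\leq q_y$, and
\begin{equation}
\langle\psi_y(a)\rangle_{p_s}\geq\langle\psi_y(\rho_{\text{eq}})\rangle_{p_s}\geq\langle\psi_y(\rho_{\text{eq}})\rangle_\pi=\Psi_A[\pi]-\Psi_{A\setminus y}[\pi]. \label{Target}
\end{equation}
The second step uses (\ref{Dom}) for the increasing function $\psi_y(\rho_{\text{eq}})$. At $s=0$ the system is in equilibrium, so $\rho=a$. Then (\ref{Chain}) and (\ref{Target}) give $\Phi_A(0)\geq\Phi_{A\setminus y}(0)$. As $\Phi_\emptyset=0$, every $\Phi_A(0)$ is nonnegative.

We now follow $\Phi_A$ in time. Put $k_y=\max(\frac12,1-q_y)$ and $R_y=c_y/k_y$. For Glauber rates $b_y+d_y=1$. For Metropolis rates $b_y+d_y=1+\min(w_y,1/w_y)$, which is at most $1/k_y$ because $w_y\leq q_y/(1-q_y)$. In both cases $c_y(b_y+d_y)$ lies in $[k_yR_y,R_y]$. Summing $j_y\geq0$ over the sites outside $A$ gives $p(\eta_{A\setminus y})(\rho-a)$, so $\rho\geq a$. The same sum of $I_y$ is therefore $r\,p(\eta_{A\setminus y})(\rho-a)$ for some $r=r(\eta_{A\setminus y})$ in $[k_yR_y,R_y]$. Only flips inside $A$ change the distribution of $\eta_A$, and a unit transfer of probability from $\eta_y=1$ to $\eta_y=0$ changes $\Psi_A$ at the rate $\ell(\rho)-\ell(q_y)$. Thus
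\begin{equation}
\frac{d\Phi_A}{ds}=-\sum_{y\in A}\bigl\langle r\,(\rho-a)\,\psi_y'(\rho)\bigr\rangle_{p_s}. \label{Rate}
\end{equation}

Dropping the index $y$, we claim that
\begin{equation}
r\,(\rho-a)\,\psi'(\rho)\leq R\,[\psi(\rho)-\psi(a)]. \label{Pointwise}
\end{equation}
If $\rho\leq q$, this follows from $\psi'(\rho)\geq0$, $r\leq R$ and concavity. If $\rho>q$, put $z=e^{\ell(\rho)-\ell(q)}>1$. The left side is then at most $-kR(\rho-q)\ln z$, and the right side is at least $R[\psi(\rho)-\psi(q)]$. It suffices to show that $F(\rho)=k(\rho-q)\ln z+\psi(\rho)-\psi(q)$ is nonnegative. We have $F(q)=0$ and
\[
F'(\rho)=k\bigl[q(z-1)+(1-q)(1-1/z)\bigr]-(1-k)\ln z .
\]
Since $1-k=\min(q,\frac12)$ and $z-1\geq1-1/z$, the bracket is at least $(1-k)(z-1/z)\geq2(1-k)\ln z$. Hence $F'\geq(2k-1)(1-k)\ln z\geq0$, which proves (\ref{Pointwise}).

Inserting (\ref{Pointwise}) in (\ref{Rate}), and using (\ref{Chain}) and (\ref{Target}), we obtain
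\begin{equation}
\frac{d\Phi_A}{ds}\geq\sum_{y\in A}R_y(s)\,\bigl(\Phi_{A\setminus y}-\Phi_A\bigr). \label{Hierarchy}
\end{equation}
The unknown correlations no longer appear. If $\Phi\geq0$ for all sets smaller than $A$, then $\Phi_A\exp\int_0^s\sum_{y\in A}R_y\,ds'$ cannot decrease, and so stays nonnegative. Induction on the size of $A$ proves (\ref{Local}) for a single block.

For several blocks we condition on trajectories, a standard device for oriented models. The blocks preceding $B_n$ evolve autonomously, and they are independent of $B_n$ at $t=0$. Given their trajectory $\omega$, the block $B_n$ therefore evolves as a single block with prescribed $c_y(s)$, and the results above hold for its conditional distribution $p^\omega_t$. The chain rule, together with the fact that further conditioning cannot raise an entropy, gives
\[
S_A[p_t]\geq\sum_n\bigl\langle S_{A\cap B_n}[p_t^\omega]\bigr\rangle_\omega .
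\]
The equilibrium entropy is additive over blocks, and $n_y$ and $H$ are linear in the distribution. Averaging over $\omega$ and summing over $n$ thus proves (\ref{Local}), (\ref{Enthalpy}) and (\ref{Main}) in general.

Equation (\ref{Main}) is an integrated form of the relation $dS=dH/T(t)$ of \cite{Gujrati}, obtained without assigning a temperature to the glass. For $\kappa=1$ its two entropy bounds differ only by the factor $T_0/T_{\text{i}}$, so neither can be improved by a fixed factor. It also forces the entropy to fall. For $t<t'$ in an isothermal stage,
\begin{equation}
S(t')<S(t)\qquad\text{whenever}\qquad\delta H(t')<\kappa\,(T_0/T_{\text{i}})\,\delta H(t). \label{Fall}
\end{equation}
In the East model with $T_0=0.95\,T_{\text{i}}$, for example, the entropy drops over every interval in which the excess enthalpy drops by more than five percent.

Little is lost if cooling starts far above the glass transition. Take any $t_0<t$, and repeat the proof on $[t_0,t]$ with $\beta_*=\beta(t_0)$ in place of $\beta_{\text{i}}$. The argument used at $s=0$ gives $\Psi_A[\pi_{\beta_*}]\geq\Psi_A[\pi]$, and we know that $\delta S_A(t_0)\geq0$. Hence $\Phi_A+\beta_*\sum_{y\in A}\varepsilon_y\delta n_y(t_0)$ is nonnegative at $t_0$. It also obeys (\ref{Hierarchy}), since the added terms are nonnegative constants, so it is nonnegative at $t$. With (\ref{Enthalpy}), and after averaging over $\omega$ as before,
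\begin{equation}
\delta S(t)\geq\frac{\kappa\,\delta H(t)-\delta H(t_0)}{T_0(t_0)}. \label{Late}
\end{equation}
We may choose $t_0$ just before the liquid falls out of equilibrium, when $\delta H(t_0)$ is still small.

We next ask when the entropy decreases at every instant. Consider a single block with Glauber rates, $\kappa>0$ and arbitrary $c_y(t)$. For $x\neq y$ define
\[
J_{xy}=\max_\eta\,[\Delta_x(\eta^{y0})-\Delta_x(\eta^{y1})],\qquad J=\max_y\sum_{x\neq y}J_{xy}\,\bar\varepsilon_x/\bar\varepsilon_y .
\]
Put $\beta=\beta(t)$, suppose that $\beta J<4$, and let $\theta=(\beta-\beta_{\text{i}})/(1-\beta J/4)$. We claim that
\begin{equation}
0\leq\ln\frac{f_t(\eta^{y1})}{f_t(\eta^{y0})}\leq\theta\,\bar\varepsilon_y. \label{Gradient}
\end{equation}
The lower bound is (\ref{Ratio}). For the upper bound we use a bookkeeping argument of the kind introduced by Dobrushin \cite{Dobrushin}.

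Glauber dynamics redraws $\eta_x$, with probability $a_x$ for the value $1$, at Poisson times of intensity $c_x$. Fix all these times. We track nonnegative upper bounds $U_y$ on the logarithm in (\ref{Gradient}), starting from zero. Cooling by $d\beta$ adds $\bar\varepsilon_y\,d\beta$ to $U_y$. A redraw at $x$ replaces $f$ by $(1-a_x)f(\eta^{x0})+a_xf(\eta^{x1})$, and so resets $U_x$ to zero. For $y\neq x$, the new logarithm is at most $U_y+G(v)$, where
\[
G(v)=\ln\frac{1-a^++a^+e^v}{1-a^-+a^-e^v}.
\]
Here $a^+$ and $a^-$ are the values of $a_x$ at $\eta_y=1$ and $\eta_y=0$, and $v\leq U_x$ is the logarithm of $f(\eta^{x1})/f(\eta^{x0})$ at $\eta_y=0$. We have $G(0)=0$ and $G'(v)=\sigma(\ell(a^+)+v)-\sigma(\ell(a^-)+v)$, where $\sigma$ is the inverse of $\ell$. Since $0\leq\sigma'\leq\frac14$, the derivative $G'$ lies in $[0,\beta J_{xy}/4]$. The redraw therefore adds at most $\beta J_{xy}U_x/4$ to $U_y$.

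Let $W_y\geq U_y$ be the total ever added to $U_y$. The values of $U_x$ at its successive resets sum to at most $W_x$. Therefore
\[
W_y\leq(\beta-\beta_{\text{i}})\,\bar\varepsilon_y+\frac\beta4\sum_{x\neq y}J_{xy}W_x ,
\]
and taking the largest $W_y/\bar\varepsilon_y$ gives $W_y\leq\theta\bar\varepsilon_y$. The inequality $f(\eta^{y1})\leq e^{\theta\bar\varepsilon_y}f(\eta^{y0})$ is linear in $f$, so it survives the average over the Poisson times. This proves (\ref{Gradient}).

The master equation gives
\[
\frac{dS}{dt}=\sum I_y\ln\frac{p(\eta^{y1})}{g_y\,p(\eta^{y0})}=\beta\,\frac{dH}{dt}+\sum I_y\ln\frac{f(\eta^{y1})}{f(\eta^{y0})}.
\]
Using $I_y\geq0$, (\ref{Gradient}) and $\bar\varepsilon_y\leq\Delta_y/\kappa$, we find
\[
\beta\,\frac{dH}{dt}\leq\frac{dS}{dt}\leq\Bigl(\beta-\frac\theta\kappa\Bigr)\frac{dH}{dt}.
\]
Consequently, during cooling as well as during aging,
\begin{equation}
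\frac{dS}{dt}\leq0\qquad\text{whenever}\qquad1-\frac{T_0}{T_{\text{i}}}\leq\kappa\Bigl(1-\frac{J}{4T_0}\Bigr). \label{Monotone}
\end{equation}
This is the conclusion of \cite{Gujrati}, now for an interacting system with arbitrary barriers and no internal equilibrium.

Two examples show that restrictions are necessary. Both use Glauber rates, $g_y=1$, and a quench. One site has a small prefactor $\gamma$, and we take the limits $T_{\text{i}}\to\infty$, $T_0\to0$ and $\gamma\to0$ at fixed $\gamma t>0$. The slow site is then excited with probability $P=e^{-\gamma t}/2$. The strict inequalities below persist at finite parameters by continuity, and independent copies make the effects extensive.

In the first example, $H=\varepsilon\eta_0(1+\eta_1+\eta_2+\eta_3)$, with $c_0=\gamma$ and the other prefactors equal to one. The three fast sites are unexcited when $\eta_0=1$ and free when $\eta_0=0$, so
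\[
S=-P\ln P-(1-P)\ln(1-P)+3(1-P)\ln2 .
\]
The slow stage starts at $S=\frac52\ln2$, below $S_{\text{SCL}}=3\ln2$. The entropy then rises until $P=1/9$, while the enthalpy $\varepsilon P$ falls. Detailed balance holds, and with it the second law. This $H$ violates only the second condition in (\ref{Gaps}), and after the relabeling $\eta_0\to1-\eta_0$ it violates only the first. Neither condition can be dropped.

In the second example, $H=\varepsilon(\eta_1+\eta_2)$, with $c_1=\gamma$ and $c_2=\eta_1$. This model belongs to our class. The configurations $(\eta_1,\eta_2)=(1,0)$, $(0,0)$ and $(0,1)$ have the probabilities $P$, $\frac34-P$ and $\frac14$. The entropy rises as $P$ goes from $1/2$ to $3/8$. Hence (\ref{Fall}) cannot be replaced by $dS/dt\leq0$ throughout the class.

One form of the inequality holds on every landscape. Take any finite set of microstates, any generator $L$ obeying detailed balance with respect to $\pi=\pi_\beta$, and a single quench to $T_0<T_{\text{i}}$. Consider the R\'enyi entropy $S^{(\alpha)}=(1-\alpha)^{-1}\ln\sum p^\alpha$ of order $\alpha=T_0/T_{\text{i}}$. Just after the quench, $f_0=p_0/\pi=\pi^{\alpha-1}/\sum\pi^\alpha$, so $\sum p_t^\alpha/\sum\pi^\alpha=\langle f_0f_t^\alpha\rangle_\pi$. We split the evolution at $t/2$, as Shiraishi and Saito \cite{Shiraishi} did for the entropy production. With $Q=e^{tL/2}$, concavity gives $f_t^\alpha\geq Q(f_{t/2}^\alpha)$. Since $Q$ is self-adjoint with respect to $\pi$ and $Qf_0=f_{t/2}$,
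\begin{equation}
S^{(\alpha)}_{\text{GL}}(t)-S^{(\alpha)}_{\text{SCL}}\geq\frac1{1-\alpha}\ln\bigl\langle f_{t/2}^{1+\alpha}\bigr\rangle_\pi\geq0,
\end{equation}
where the last step is Jensen's inequality with $\langle f_{t/2}\rangle_\pi=1$.

We return finally to the configurational entropy, which is what $S$ represents here. A vibrational part common to GL and SCL cancels in $\delta S$. Our bounds do not cover two-way facilitation such as that of the Fredrickson--Andersen model \cite{Ritort}, and we have not decided whether $dS/dt\leq0$ holds at every instant in the uniform East model. Within the class treated, however, the sign of $\delta S$ is settled for the whole glass and for each of its parts. If $\kappa>0$, then $S_{\text{SCL}}\to0$ as $T_0\to0$, and (\ref{Main}) shows that a glass retaining an enthalpy $H_{\text{R}}$ above the ground state has a residual entropy of at least $\kappa H_{\text{R}}/T_{\text{i}}$. An entropy that vanishes at absolute zero for every cooling rate, like that of \cite{Mauro}, is therefore not the Gibbs entropy of such a glass.

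\begin{thebibliography}{99}

\bibitem{Gujrati} P.D. Gujrati, arXiv:0909.0734 (2009).

\bibitem{Mauro} J.C. Mauro, P.K. Gupta, R.J. Loucks, and A.K. Varshneya, J. Non-Cryst. Solids \textbf{355}, 600 (2009).

\bibitem{Gujrati2} P.D. Gujrati, arXiv:1101.5623 (2011); arXiv:1802.10047 (2018).

\bibitem{Bestul} A.B. Bestul and S.S. Chang, J. Chem. Phys. \textbf{43}, 4532 (1965).

\bibitem{Langer} S.A. Langer, J.P. Sethna, and E.R. Grannan, Phys. Rev. B \textbf{41}, 2261 (1990).

\bibitem{Angell} C.A. Angell and K.J. Rao, J. Chem. Phys. \textbf{57}, 470 (1972).

\bibitem{Brey} J.J. Brey and A. Prados, Phys. Rev. B \textbf{43}, 8350 (1991).

\bibitem{Palmer} R.G. Palmer, D.L. Stein, E. Abrahams, and P.W. Anderson, Phys. Rev. Lett. \textbf{53}, 958 (1984).

\bibitem{East} J. J\"ackle and S. Eisinger, Z. Phys. B \textbf{84}, 115 (1991).

\bibitem{Ritort} F. Ritort and P. Sollich, Adv. Phys. \textbf{52}, 219 (2003).

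\bibitem{Peres} Y. Peres and P. Winkler, Commun. Math. Phys. \textbf{323}, 1007 (2013); arXiv:1112.0603.

\bibitem{Ohga} N. Ohga, H. Hayakawa, and S. Ito, arXiv:2410.06623 (2024).

\bibitem{FKG} C.M. Fortuin, P.W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. \textbf{22}, 89 (1971).

\bibitem{Liggett} T.M. Liggett, \textit{Interacting Particle Systems}, Springer, New York (1985).

\bibitem{Dobrushin} R.L. Dobrushin, Theory Probab. Appl. \textbf{13}, 197 (1968).

\bibitem{Shiraishi} N. Shiraishi and K. Saito, Phys. Rev. Lett. \textbf{123}, 110603 (2019).

\end{thebibliography}
\end{document}
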